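\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Rounding arbitrary sets by Steiner symmetrizations]{The number of Steiner symmetrizations\\ needed to round an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body can be brought close to a ball by a number of Steiner symmetrizations that does not depend on the body. We prove that this fails without convexity, and we determine by how much. For subsets of a ball of radius $R$ in $\R^d$ that have the measure of the unit ball, the number needed as $R\to\infty$ is $\frac{d}{\log d}\log\log R$, up to universal factors. In the plane it is $(1+o(1))\log_2\log R$. The lower bound holds for directions chosen with full knowledge of the set. The upper bound is attained, for all sets, by a single time-homogeneous Markov process. The main tool is that, on a logarithmic scale, Steiner symmetrizations act on boxes by sorting.
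\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Approximation by Steiner symmetrizations}

Let $d\ge2$. The Steiner symmetral $X^u$ of a Borel set $X\subseteq\R^d$ is obtained by replacing each section of $X$ parallel to the direction $u$ by an interval of the same length, centered on $u^\perp$. We write $X^{u_1\dots u_n}$ for successive symmetrals, $|X|$ for the measure of $X$, and $B_R$ for the open ball of radius $R$ about the origin. The centered ball of measure $|X|$ is $X^\star$. \emph{All logarithms are in base $2$}, and $c,C$ denote positive universal constants.

Successive symmetrals converge to $X^\star$ along independent random directions \cite{Mani,VS,Volcic,BF}. Dekeyser and Van Schaftingen \cite{DVS} proved convergence in measure, for all sets of finite measure, along a large class of Markov processes. For other sequences there may only be convergence up to isometries \cite{BBGV,Ulivelli}.

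For convex bodies the number of steps is bounded \emph{independently of the body}. Klartag and Milman \cite{KM} showed that $3d$ symmetrizations make the ratio of outradius to inradius universally bounded, and Klartag went on to prove the following.

\begin{theorem}[Klartag \cite{Klartag}]\label{thm:Klartag}
For every convex body $K\subset\R^d$ and every $0<\eps<\frac12$, there are $n\le Cd^4\log^2(1/\eps)$ directions such that $(1-\eps)K^\star\subseteq K^{u_1\dots u_n}\subseteq(1+\eps)K^\star$.
\end{theorem}

Coupier and Davydov \cite{CD} obtained rates for random symmetrizations of convex bodies. Burchard and Fortier \cite[Section~3]{BF} asked whether Klartag's estimates extend to nonconvex sets, and whether it helps to adapt the directions to the object being symmetrized. For bounded sets they proved a power law, which gives a number of steps polynomial in the diameter. In the opposite direction, Bianchi and Gronchi \cite{BG} constructed convex bodies whose distance from a ball is not decreased by any $n$ symmetrizations. By Theorem~\ref{thm:Klartag}, such bodies are already almost round when $n$ is large.

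In this paper we find how the number of steps depends on the set when convexity is dropped. For $R\ge4$ and $0<\eps\le\frac12$, let $N_d(R,\eps)$ be the least $N$ with the following property: for every Borel set $X\subseteq B_R$ with $|X|=|B_1|$, there are directions $u_1,\dots,u_N$, which may depend on $X$, such that
\[
 |X^{u_1\dots u_N}\Delta B_1|\le\eps|B_1| .
\]

\begin{theorem}\label{thm:main}
For all $d\ge2$, $R\ge4$ and $0<\eps\le\frac12$,
\[
 \frac{d-1}{2\log d}\,\log\log R-Cd\ \le\ N_d(R,\eps)\ \le\ C\,\frac{d}{\log d}\,\log\log R+Cd\log\frac d\eps .
\]
In the plane, for fixed $\eps$ and $R\to\infty$,
\[
 N_2(R,\eps)=\log\log R+O(\log\log\log R).
\]
\end{theorem}

Thus the theorems of Klartag--Milman and of Klartag have no analogue for general sets, in any dimension, but they fail only by a double logarithm. Uniformly distributed independent directions are exponentially slower. Indeed, they move the center $y$ of a ball by orthogonal projections, so $\log|y|$ drops by $O(1/d)$ per step on average, and at least of the order of $d\log R$ steps are needed.

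The lower bound holds in a strong form: the symmetrals remain almost disjoint from the ball.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $N\ge1$ and $0<\eps\le\frac12$. There is a finite union $X$ of open boxes, centered at the origin and parallel to the axes, such that $|X|=|B_1|$,
\[
 X\subseteq B_R\qquad\text{with}\qquad \log R\le C\,d^2N^2\eps^{-2}\,d^{N/(d-1)},
\]
and such that $|X^{u_1\dots u_N}\cap B_1|\le\eps|B_1|$ for all directions $u_1,\dots,u_N$.
\end{theorem}

We do not determine the exact coefficient of $\log\log R$ when $d\ge3$, and we do not claim that the term $d\log(d/\eps)$ is optimal.

\subsection{Markov processes and unbounded sets}

The upper bound requires no knowledge of the set, nor of $R$.

\begin{theorem}\label{thm:Markov}
For every $d\ge2$ there is a time-homogeneous Markov process $(S_n)_{n\ge1}$ of directions such that, for every Borel set $X\subseteq\R^d$ of finite measure and every $n\ge Cd\log d$,
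\[
 \E\,|X^{S_1\dots S_n}\Delta X^\star|\le 2^{-cn/d}\,|X|+2\,|X\setminus R_nX^\star|,
 \qquad\text{where}\quad \log R_n=d^{\,cn/d}.
\]
\end{theorem}

By Theorem~\ref{thm:lower}, the doubly exponential radius $R_n$ is optimal up to the value of $c$, even among strategies that are allowed to inspect $X$. The process is built for this purpose, and its current state encodes the time. We deduce the borderline integrability condition for exponential convergence, and the absence of any rate in the general setting of \cite{DVS}.

\begin{corollary}\label{cor:threshold}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\int_X\log^\delta(2+|y|)\,dy<\infty$ for some $\delta>0$, then along the process of Theorem~\ref{thm:Markov} the distance $|X^{S_1\dots S_n}\Delta X^\star|$ almost surely tends to $0$ exponentially fast.
\item[(ii)] Let $\psi\ge1$ be nondecreasing, with $\psi(r)=o(\log^\delta r)$ as $r\to\infty$ for every $\delta>0$. There is an open star-shaped set $X$ with $\int_X\psi(|y|)\,dy<\infty$ for which no sequence of directions gives exponential convergence.
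\item[(iii)] For every sequence $\eps_n\to0$ there is an open star-shaped set $X$ of finite measure such that, for every sequence of directions, $|X^{u_1\dots u_n}\Delta X^\star|\ge\eps_n$ for all large $n$.
\end{enumerate}
\end{corollary}

\subsection{Organization of the paper}

After $d$ orthogonal symmetrizations, any set is covered by centered boxes of controlled volume. We describe a box by the logarithms of its sides, a vector of size about $\log R$. Suitable symmetrizations act on all these vectors at once as \emph{sorting maps}. The directions involved make very small angles with the edges of the boxes. Small angles are used in \cite{BF,BBGV} to prevent convergence; here they accelerate it.

Section~\ref{sec:abstract} contains no geometry. It shows that a bounded number of sorting maps contract by a power of $d$. Section~\ref{sec:boxes} realizes sorting maps by Steiner symmetrizations. It also shows that an arbitrary symmetrization acts on a box like one step of Gaussian elimination, with $d$ possible pivots. In Section~\ref{sec:proofs} we prove the main results. The lower bound is a count of pivot sequences, modelled on the decision-tree bound for sorting.

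\section{Abstract contraction result}\label{sec:abstract}

\subsection{Sorting maps}

For $x\in\R^d$, let $x^\uparrow$ be the nondecreasing rearrangement of its coordinates. We set $\one=(1,\dots,1)$ and
\[
 V_r=\Big\{x\in\R^d:\ \sum_i x_i=0,\ \|x\|_\infty\le r\Big\}.
\]

\begin{definition}
The \emph{sorting map} with offset $t\in\R^d$ is $F_t(x)=(x+t)^\uparrow-t^\uparrow$.
\end{definition}

The map $F_t$ fixes $0$, preserves the sum of the coordinates and the coordinatewise order, and satisfies $F_t(x+\lambda\one)=F_t(x)+\lambda\one$. Hence it is nonexpansive for $\|\cdot\|_\infty$, the coordinates of $F_t(x)$ lie between $\min x$ and $\max x$, and $F_t(V_r)\subseteq V_r$. Moreover $F_{\lambda t}(\lambda x)=\lambda F_t(x)$ for $\lambda>0$.

\subsection{Contraction by a bounded number of sorts}

The second step of the next proof interleaves the quantiles of a sorted list, as in Leighton's columnsort \cite{Leighton}.

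\begin{lemma}\label{lem:three}
For every $d\ge2$ there are three sorting maps whose composition sends $V_1$ into $V_{Cd^{-1/4}}$.
\end{lemma}

\begin{proof}
We may assume that $d$ is large. The first map is $F_0$, after which $x\in V_1$ is nondecreasing.

\emph{Second map.} Let $p=\lfloor\sqrt d\rfloor$, $q=\lfloor d/p\rfloor$ and $\delta=p^{-1/2}$, so that $p\le q\le p+2$. Put
\[
 t_i=\delta\cdot\big((i-1)\bmod p\big).
\]
Split the first $pq$ indices into $q$ groups of $p$ consecutive indices; fewer than $p$ indices remain. Let $\alpha_a$ and $\beta_a$ be the minimum and the maximum of $x$ on the $a$-th group. By monotonicity, $\sum_a(\beta_a-\alpha_a)\le2$. Since $|\sum_{i\le pq}x_i|\le p$, we have $\sum_a\alpha_a\le1$ and $\sum_a\beta_a\ge-1$. Therefore
\[
 \sum_a\alpha_a\ge-3,\qquad\sum_a\beta_a\le3 .
\]
Let $I=[1,\delta(p-1)-1]$. For $s\in I$, the number of indices $i$ in the $a$-th group with $x_i+t_i\le s$ lies between $(s-\beta_a)/\delta$ and $(s-\alpha_a)/\delta+1$. We sum over $a$, and use $3/\delta\le3q$ and $p\le q$, to get
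\begin{equation}\label{eq:count}
 \Big|\#\{i:x_i+t_i\le s\}-\frac{qs}\delta\Big|\le5q\qquad(s\in I).
\end{equation}

Set $s_j=j\delta/q$, and let $J$ be the set of $j\in\{1,\dots,d\}$ for which $[s_j-6\delta,s_j+6\delta]$ is not contained in $I$. This set does not depend on $x$, and
\[
 \#J\le 2q/\delta+15q\le Cd^{3/4}.
\]
For $j\notin J$, applying \eqref{eq:count} at $s_j\pm6\delta$ gives $|(x+t)^\uparrow_j-s_j|\le6\delta$. This holds for $x=0$ as well. Hence $z=F_t(x)\in V_1$ satisfies
\begin{equation}\label{eq:offJ}
 |z_j|\le12\delta\qquad(j\notin J).
\end{equation}

\emph{Third map.} Choose an integer $m\ge cd^{1/4}$ with $(2m+1)\#J\le d$. Let $t'$ be a permutation of $(\frac1m,\frac2m,\dots,\frac dm)$ in which the indices of $J$ receive the midpoints of disjoint runs of $2m+1$ consecutive values. Let $z'$ equal $z$ on $J$ and $0$ elsewhere. Adding $z'$ to $t'$ moves each of these midpoints by at most $1$, hence within the interval spanned by its own run. This changes each entry of the sorted list by at most $1/m$. By \eqref{eq:offJ} and nonexpansiveness,
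\[
 \|F_{t'}(z)\|_\infty\le\|F_{t'}(z')\|_\infty+12\delta\le\frac1m+12\delta\le Cd^{-1/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:contraction}
There is a universal integer $k$ such that, for all $d\ge2$ and $r>0$, some composition of $k$ sorting maps sends $V_r$ into $V_{r/(4d^2)}$.
\end{proposition}

\begin{proof}
By homogeneity we take $r=1$. Additional sorting maps do no harm, so it suffices to bound their number. If $d$ exceeds a universal $d_0\ge4$, the factor in Lemma~\ref{lem:three} is at most $d^{-1/8}$. Applying the lemma $24$ times, at successive scales, contracts by $d^{-3}\le1/(4d^2)$.

For $d\le d_0$, let $\kappa=1/(4d^2)$. Apply $F_0$, and then $F_t$ with $t_d=0$, $t_1=\kappa/2$ and $t_i=3i$ for $1<i<d$. Suppose that $\max x-\min x>\kappa$. Up to a permutation, these two maps lower the largest coordinate by $\kappa/2$, raise the smallest by $\kappa/2$, and leave the others unchanged. So $\sum x_i^2$ drops by at least $\kappa^2/2$. Initially $\sum x_i^2\le d$, and $\max x-\min x$ never increases. After $2d/\kappa^2+1$ repetitions we therefore have $\|x\|_\infty\le\max x-\min x\le\kappa$.
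\end{proof}

\section{Steiner symmetrizations of boxes}\label{sec:boxes}

\subsection{Unions of boxes}

We represent directions by unit vectors and use the pointwise definition
\[
 X^u=\big\{y+su:\ y\in u^\perp,\ 2|s|<\mathcal H^1(X\cap(y+\R u))\big\}.
\]
This map preserves measure and inclusions, commutes with dilations, fixes each $B_R$, and satisfies $|X^u\setminus Y^u|\le|X\setminus Y|$. In particular the distance to a centered ball never increases, and star-shaped sets remain star-shaped. Bounded open convex sets that are symmetric about the origin also keep these properties.

For an orthonormal basis $b=(b_1,\dots,b_d)$ and $x\in\R^d$, we define the box
\[
 Q_b(x)=\{y\in\R^d:\ |y\cdot b_i|<2^{x_i}\text{ for all }i\}.
\]
We omit $b$ when it is the standard basis $(e_1,\dots,e_d)$. For an integer $L\ge1$, let
\[
 \Gamma_L=\Big\{x\in\Z^d:\ \sum_i x_i=0,\ \max x\le L\Big\}.
\]
Then $\Gamma_L\subseteq V_{dL}$ and $\#\Gamma_L\le(dL+1)^d$.

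\begin{lemma}\label{lem:cover}
If $X\subseteq Q_b(L\one)$ and $|X|\le2^d$, then $X^{b_1\dots b_d}\subseteq\bigcup_{x\in\Gamma_L}Q_b(x+\one)$.
\end{lemma}

\begin{proof}
After symmetrization along $b_i$, the set is stable under decreasing $|y\cdot b_i|$. Symmetrizations along orthogonal directions preserve this property. Hence $Y=X^{b_1\dots b_d}$ contains, with each of its points $y$, the centered box having $y$ as a vertex. It follows that $\prod_i|y\cdot b_i|\le1$. Also $Y\subseteq Q_b(L\one)$. The numbers $\xi_i=\lfloor\log|y\cdot b_i|\rfloor\in\Z\cup\{-\infty\}$ are thus at most $L$, and their sum is at most $0$. So there are integers $x_i\in[\xi_i,L]$ with sum $0$, and then $y\in Q_b(x+\one)$.
\end{proof}

\begin{lemma}\label{lem:union}
If $K_1,\dots,K_M$ are bounded, open, convex and symmetric about the origin, then
\[
 \Big(\bigcup_{i=1}^MK_i\Big)^{u_1\dots u_N}\subseteq M^N\bigcup_{i=1}^MK_i^{u_1\dots u_N}.
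\]
\end{lemma}

\begin{proof}
By induction it suffices to treat one direction $u$. Let $y+su$, with $y\perp u$, belong to the left-hand side. Some $K_i$ meets $y+\R u$ in length greater than $2|s|/M$, so $y+su/M\in K_i^u$. The set $K_i^u$ is symmetric about the origin and about $u^\perp$, so it also contains $-y+su/M$. By convexity it contains $(y+su)/M$.
\end{proof}

\subsection{Sorting with one orthonormal basis}

A comparison sort needs about $d\log d$ comparisons. The next lemma performs a sort with only $d$ symmetrizations, which accounts for the denominator $\log d$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:basis}
For every orthonormal basis $b$ and every $t\in\R^d$, there is an orthonormal basis $b'$ such that, for all $x\in\R^d$,
\[
 Q_b(x)^{b'_1\dots b'_d}\subseteq Q_{b'}\big(F_t(x)+Cd^3\one\big).
\]
\end{lemma}

\begin{proof}
Let $b'$ be obtained by the Gram--Schmidt process from the vectors
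\[
 v_l=\sum_{i=1}^d i^{\,l-1}\,2^{-t_i}\,b_i,\qquad l=1,\dots,d .
\]
The box $Q_b(x)$ lies in the ellipsoid $\{A<d\}$, where $A(y)=\sum_i4^{-x_i}(y\cdot b_i)^2$. In the coordinates $y_j=y\cdot b'_j$, completing squares gives
\[
 A(y)=\sum_jD_j\Big(y_j+\sum_{i>j}\lambda_{ji}y_i\Big)^2 ,\qquad D_j>0 .
\]
Only the first square involves $y_1$, so symmetrization along $b'_1$ replaces it by $D_1y_1^2$. Then only the second square involves $y_2$, and so on. The final symmetral is $\{\sum_jD_jy_j^2<d\}$. It lies in the box with half-sides $\sqrt{d/D_j}$.

The product $D_1\cdots D_j$ is the determinant of $A$ on the span of $v_1,\dots,v_j$. It is therefore the Gram determinant of these vectors for $A$, divided by their Euclidean Gram determinant. By the Cauchy--Binet and Vandermonde formulas,
\[
 D_1\cdots D_j=\frac{G_j(x+t)}{G_j(t)},\qquad
 G_j(s)=\sum_{\#I=j}\ 4^{-\sum_{i\in I}s_i}\prod_{\substack{i,i'\in I\\ i<i'}}(i'-i)^2 .
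\]
The sum runs over at most $2^d$ subsets $I$ of $\{1,\dots,d\}$, and each product lies between $1$ and $d^{d^2}$. Hence, uniformly in $s$,
\[
 \tfrac12\log G_j(s)=-(s^\uparrow_1+\dots+s^\uparrow_j)+O(d^3).
\]
Taking differences in $j$ yields $\log\sqrt{d/D_j}=F_t(x)_j+O(d^3)$.
\end{proof}

\subsection{Sorting with comparators}

A slower implementation has a much smaller error, and no loss for unions.

\begin{lemma}\label{lem:comparator}
Let $b$ be an orthonormal basis, let $i\ne j$, and let $\tau\ge0$. Define $f(x)$ by
\[
 f(x)_i=\min(x_i,x_j+\tau),\qquad f(x)_j=\max(x_i-\tau,x_j),
\]
the other coordinates being unchanged. There is an orthonormal basis $b'$ such that, for every $\Gamma\subseteq\R^d$,
\[
 \Big(\bigcup_{x\in\Gamma}Q_b(x)\Big)^{b'_i}\subseteq\bigcup_{x\in\Gamma}Q_{b'}\big(f(x)+2e_i+2e_j\big).
\]
\end{lemma}

\begin{proof}
Let $\theta\in(0,\pi/4]$ satisfy $\tan\theta=2^{-\tau}$. Put
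\[
 b'_i=\cos\theta\,b_i+\sin\theta\,b_j,\qquad b'_j=-\sin\theta\,b_i+\cos\theta\,b_j,
\]
and keep the other vectors. Let $y'$ belong to the left-hand side, and set $s=|y'\cdot b'_i|$. The line $y'+\R b'_i$ meets the union of the boxes in measure greater than $2s$. It crosses each of the hyperplanes $b_i^\perp$ and $b_j^\perp$ once, and its points within distance $s/2$ of a crossing have measure at most $2s$. So the line contains a point $y\in Q_b(x)$, for some $x\in\Gamma$, with
\[
 |y\cdot b_i|\ge\tfrac s2\cos\theta\ge\tfrac s4,\qquad |y\cdot b_j|\ge\tfrac s2\sin\theta\ge2^{-\tau}\tfrac s4 .
\]
This gives $s<4\cdot2^{f(x)_i}$. The other coordinates of $y'$ in the basis $b'$ are those of $y$, and
\[
 |y\cdot b'_j|<2^{x_i-\tau}+2^{x_j}\le2\cdot2^{f(x)_j}.\qedhere
\]
\end{proof}

We use the sorting network of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. It is a sequence of at most $C\log d$ layers, each a set of disjoint pairs $i<j$, with the following property. If, layer after layer and for each pair, $(z_i,z_j)$ is replaced by $(\min(z_i,z_j),\max(z_i,z_j))$, then every $z\in\R^d$ is turned into $z^\uparrow$.

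\begin{lemma}\label{lem:network}
For every orthonormal basis $b$ and every $t\in\R^d$, there are $N\le Cd\log d$ directions and an orthonormal basis $b'$ such that, for every $\Gamma\subseteq\R^d$,
\[
 \Big(\bigcup_{x\in\Gamma}Q_b(x)\Big)^{u_1\dots u_N}\subseteq\bigcup_{x\in\Gamma}Q_{b'}\big(F_t(x)+C(\log d)\one\big).
\]
\end{lemma}

\begin{proof}
Run the network simultaneously on $x+t$ and on $t$, and follow the difference of the two vectors. It starts at $x$ and ends at $F_t(x)$. Consider a pair $(i,j)$, and denote the current offset again by $t$. If $t_i\le t_j$, the difference is transformed by the map $f$ of Lemma~\ref{lem:comparator} with $\tau=t_j-t_i$. If $t_i>t_j$, the same is true after exchanging the labels $i$ and $j$, which is a relabelling of the basis. Each pair thus costs one symmetrization, which does not depend on $x$. Each layer adds at most $2$ to each coordinate. These errors simply add up, because $f$ preserves the order and commutes with the addition of multiples of $\one$.
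\end{proof}

\subsection{Arbitrary directions}

\begin{lemma}\label{lem:pivot}
For all directions $u_1,\dots,u_N$ there is a set $\mathcal T$ of at most $d^N$ linear maps of determinant $1$ with the following property: for every $x\in\R^d$ there is $T\in\mathcal T$ such that
\[
 Q(x)^{u_1\dots u_N}\subseteq4^N\,TQ(x).
\]
\end{lemma}

\begin{proof}
Fix $T$ of determinant $1$ and a direction $u$, and let $w=T^{-1}u$. For each $j$ with $w_j\neq0$, the vectors $u$ and $Te_i$, $i\ne j$, form a basis. Let $\Sigma_j$ be the linear map that fixes $u$ and sends each $Te_i$, $i\neq j$, to its orthogonal projection on $u^\perp$. It is a shear along $u$, so $\det\Sigma_j=1$.

Given $x$, choose the pivot $j$ that maximizes $|w_j|2^{-x_j}$. Let $P$ be the open centered parallelotope with half-edges $2^{x_j}w/w_j$ and $2^{x_i}e_i$, $i\ne j$. Since $2^{x_j}|w_i/w_j|\le2^{x_i}$ for all $i$, we have $P\subseteq2Q(x)$ and $Q(x)\subseteq2P$. One edge of $TP$ is parallel to $u$, and therefore $(TP)^u=\Sigma_jTP$. Hence
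\[
 (TQ(x))^u\subseteq2\,\Sigma_jTP\subseteq4\,\Sigma_jTQ(x).
\]
The map $\Sigma_jT$ depends on $x$ only through $j$. The lemma follows by induction on $N$, starting from the identity.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The upper bound}

The main step is deterministic, and treats all sets at once.

\begin{proposition}\label{prop:radius}
For $d\ge2$ and $R\ge4$ there is a list of
\[
 N\le C\,\frac d{\log d}\,\log\log R+Cd\log d
\]
directions, beginning with an orthonormal basis, such that $X^{u_1\dots u_N}\subseteq B_{d^C}$ for every Borel set $X\subseteq B_R$ with $|X|\le2^d$.
\end{proposition}

\begin{proof}
Say that we have reached \emph{size} $L$, an integer at least $1$, if the current symmetrals of all these sets lie in one cube $Q_b(L\one)$. Initially the size is $\lceil\log R\rceil$.

A \emph{cycle} begins with the symmetrizations along $b_1,\dots,b_d$. By Lemma~\ref{lem:cover}, the sets are then covered by the boxes $Q_b(x+\one)$ with $x\in\Gamma_L\subseteq V_{dL}$. We then carry out the $k$ sorting maps of Proposition~\ref{prop:contraction} with $r=dL$, which send $\Gamma_L$ into $V_{L/(4d)}$. There are two ways to do so.

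\emph{Fast cycles.} We use Lemma~\ref{lem:basis} $k$ times on each box, and Lemma~\ref{lem:union} with $M\le(dL+1)^d$ and $kd$ directions. The cycle takes $(k+1)d$ symmetrizations, and the new size is at most
\[
 \frac L{4d}+Cd^3+Cd^2\log(dL+1).
\]
For a suitable universal $C_1$, this is at most $L/d$ whenever $L\ge C_1d^4$. After at most $\log\lceil\log R\rceil/\log d$ fast cycles, the size is less than $C_1d^4$.

\emph{Accurate cycles.} We use Lemma~\ref{lem:network} $k$ times. The cycle takes at most $Cd\log d$ symmetrizations, and the new size is at most $L/(4d)+C\log d$. A universally bounded number of accurate cycles brings the size from $C_1d^4$ down to $C\log d$. The resulting cube lies in a ball $B_{d^C}$.
\end{proof}

Once the radius is polynomial in $d$, uniform directions finish the approximation. This auxiliary step rests on classical tools: the moment of inertia as a measure of asymmetry, the averaging of chord powers over directions (see \cite[Section~8.6]{SW}), and Riesz's rearrangement inequality.

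\begin{lemma}\label{lem:finish}
Let $Y\subseteq B_r$ with $|Y|=|B_1|$, and let $U_1,\dots,U_n$ be independent uniform directions. Then
\[
 \E\,|Y^{U_1\dots U_n}\Delta B_1|^2\le8d\,r^2\,(1-1/d)^n\,|B_1|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal I(Y)=\int_Y|y|^2dy$. A set $A\subseteq\R$ of measure $\ell$ satisfies $\iint_{A\times A}|s-s'|\,ds\,ds'\ge\ell^3/3$, with equality for intervals. A centered interval of length $\ell$ has second moment $\ell^3/12$. Applying this on each line parallel to $u$ gives
\[
 \mathcal I(Y^u)\le\int_Y\big(|y|^2-(y\cdot u)^2\big)\,dy+\frac14\int_Y\int_{\R}|s|\,\chi_Y(y+su)\,ds\,dy .
\]
We average over $u$ in polar coordinates:
\[
 \E\,\mathcal I(Y^{U_1})\le\Big(1-\frac1d\Big)\mathcal I(Y)+\frac1{2\mathcal H^{d-1}(S^{d-1})}\iint_{Y\times Y}|y-y'|^{2-d}\,dy\,dy' .
\]
Equality holds for $Y=B_1$. The double integral is largest for $B_1$, by Riesz's inequality \cite[Theorem~3.7]{LL} if $d\ge3$ and trivially if $d=2$. So $\mathcal A(Y)=\mathcal I(Y)-\mathcal I(B_1)$ satisfies $\E\,\mathcal A(Y^{U_1})\le(1-1/d)\mathcal A(Y)$. Iterating,
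\[
 \E\,\mathcal A(Y^{U_1\dots U_n})\le(1-1/d)^n\,r^2|B_1| .
\]
Finally, let $|Z|=|B_1|$ and $|Z\Delta B_1|=a|B_1|$. Then $\mathcal A(Z)=\int_{Z\Delta B_1}\big||y|^2-1\big|\,dy$. For $s\le1/d$, the shell where $\big||y|^2-1\big|<s$ has measure at most $2ds|B_1|$. The choice $s=a/(4d)$ gives $\mathcal A(Z)\ge a^2|B_1|/(8d)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Since $|B_1|\le2^d$, the general bound follows from Proposition~\ref{prop:radius} and from Lemma~\ref{lem:finish} with $r=d^C$.

Let $d=2$, and suppose that the size is $L$. After two symmetrizations, the sets are covered by the boxes $Q_b(x+\one)$ with $x_1+x_2=0$ and $|x_1-x_2|\le2L$. The map $f$ of Lemma~\ref{lem:comparator} preserves $x_1+x_2$, and acts on $z=x_1-x_2$ as the fold
\[
 z\mapsto\min(z,2\tau-z).
\]
One fold with $\tau=0$, followed by an exchange of labels, gives $z\in[0,2L]$. The folds with $\tau=L,L/2,\dots,L/2^m$, where $m=\lceil\log L\rceil$, then give $z\in[0,1]$. Each fold adds an error $2\one$. So $m+4$ symmetrizations reduce the size to $2m+6$.

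We do this twice, starting from $L=\lceil\log R\rceil$. After $\log\log R+\log\log\log R+O(1)$ steps, the size is $O(\log\log\log R)$. By Lemma~\ref{lem:finish}, a further $O(\log\log\log R+\log(1/\eps))$ steps suffice.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Define the integers
\[
 K=\big\lceil(4d^N/\eps)^{1/(d-1)}\big\rceil,\quad M=K^{d-1},\quad
 h=\Big\lceil\log\frac{2dM(4M)^N}\eps\Big\rceil,\quad g=dh+1 .
\]
Let
\[
 \Lambda=\Big\{x\in g\Z^d:\ \sum_i x_i=0,\ \ 0\le x_i<gK\text{ for }i<d\Big\},\qquad Y=\bigcup_{x\in\Lambda}Q(x).
\]
There are $M$ boxes, each of measure $2^d$. Their subsets $\{y:2^{x_i-g}\le|y_i|<2^{x_i}\text{ for all }i\}$ are pairwise disjoint, and each has measure $2^d(1-2^{-g})^d\ge2^{d-1}$. Hence $|Y|\ge2^{d-1}M\geq 2^d$, and $Y^\star=B_\rho$ with $\rho\ge1$.

Fix directions $u_1,\dots,u_N$. For each $x\in\Lambda$, choose a map $T_x\in\mathcal T$ as in Lemma~\ref{lem:pivot}. Call $x$ \emph{thin} if $T_xQ(x)$ is contained in a centered slab of half-width $2^{-h}$, and \emph{thick} otherwise.

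We claim that each $T\in\mathcal T$ is chosen by at most one thick point. Let $a_1,\dots,a_d$ be the rows of $T^{-1}$, so that
\[
 TQ(x)=\{y:|a_i\cdot y|<2^{x_i}\text{ for all }i\}.
\]
If $x$ is thick and $T_x=T$, then $x_i-\log|a_i|>-h$ for every $i$. Hadamard's inequality gives $\prod_i|a_i|\ge1$, so $\sum_i(x_i-\log|a_i|)\le0$. Therefore
\[
 -h<x_i-\log|a_i|<(d-1)h\qquad\text{for every }i .
\]
This range has length $dh<g$, so it determines $x_i\in g\Z$. The claim follows, and there are at most $d^N$ thick points.

Let $Y'$ be the union of the boxes $Q(x)$ with $x$ thin. Then
\begin{equation}\label{eq:thick}
 |Y^{u_1\dots u_N}\setminus(Y')^{u_1\dots u_N}|\le|Y\setminus Y'|\le2^dd^N\le\frac{2d^N}M|Y|\le\frac\eps2|Y| .
\end{equation}
By Lemmas~\ref{lem:union} and~\ref{lem:pivot}, the set $(Y')^{u_1\dots u_N}$ is covered by at most $M$ slabs of half-width
\[
 w=(4M)^N2^{-h}\le\frac\eps{2dM}.
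\]
Comparison with an inscribed double cone shows that a central section of $B_\rho$ has area at most $d|B_\rho|/(2\rho)$. So each slab meets $B_\rho$ in measure at most $dw|B_\rho|$. Together with \eqref{eq:thick}, this gives $|Y^{u_1\dots u_N}\cap B_\rho|\le\eps|Y|$.

The set $X=Y/\rho$ therefore has the required property, and it lies in $B_R$ with $R=\sqrt d\,2^{gK}$. Finally $K\le8\eps^{-1}d^{N/(d-1)}$. Hence $\log M\le CdN/\eps$ and $g\le Cd^2N^2/\eps$, which gives the bound on $\log R$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $N=N_d(R,\eps)$. We have $N\ge1$, since $B_R$ contains a unit ball disjoint from $B_1$. The set given by Theorem~\ref{thm:lower} with the parameter $\frac12$ satisfies $|X^{u_1\dots u_N}\Delta B_1|\ge|B_1|$ for all directions. It cannot lie in $B_R$, and so
\[
 \log R\le Cd^2N^2d^{N/(d-1)} .
\]
For $d=2$ this yields $N\ge\log\log R-2\log\log\log R-C$. In general $N^2\le2d^2\,d^{N/(d-1)}$, so that $\log R\le Cd^4d^{2N/(d-1)}$. This is the stated bound.
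\end{proof}

\subsection{An optimal Markov process}

\begin{proof}[Proof of Theorem~\ref{thm:Markov}]
By scaling we assume that $|X|=|B_1|$.

\emph{Blocks.} Let $\log R_\ell=d^{c\ell/d}$ with $c$ small, and let $\ell\ge\ell_0=\lceil Cd\log d\rceil$ with $C$ large. The list of Proposition~\ref{prop:radius} for the radius $R_\ell$ then has at most $\ell/2$ terms. We complete it to a list $U_1,\dots,U_\ell$ with independent uniform directions. By Lemma~\ref{lem:finish}, for every $Y\subseteq B_{R_\ell}$ with $|Y|=|B_1|$,
\begin{equation}\label{eq:block}
 \E\,|Y^{U_1\dots U_\ell}\Delta B_1|\le\tfrac12\,2^{-c\ell/d}\,|B_1| .
\end{equation}
This remains true if the whole list is rotated.

\emph{Discretization.} The sets $Y^{U_1\dots U_d}$ lie in $B_{R_\ell}$ and meet every line parallel to one of $U_1,\dots,U_d$ in an interval. Their perimeters are thus bounded, and they form a relatively compact family in $L^1$. The map $(Z,u)\mapsto Z^u$ is continuous in $L^1$ \cite[Section~3.1]{DVS}. By uniform continuity, we may replace each of $U_{d+1},\dots,U_\ell$ by a nearest point in a sufficiently fine finite net, at the cost of removing the factor $\frac12$ in \eqref{eq:block}. The nets can be chosen so that the $\ell$ directions have pairwise disjoint finite ranges. After a preliminary rotation, these ranges can also be made to avoid any prescribed finite set.

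\emph{The process.} Concatenate independent blocks of lengths $\ell_0,2\ell_0,4\ell_0,\dots$, each avoiding the ranges of the preceding ones. We obtain independent directions $S_n$ with pairwise disjoint finite ranges $D_n$. They form a time-homogeneous Markov process: the transition probability $P_s$ is the law of $S_{n+1}$ when $s\in D_n$, and is $\delta_s$ when $s$ lies in no $D_n$.

At time $n\ge\ell_0$, the last completed block has length $\ell>n/4$. Let $Y$ be the union of $X\cap B_{R_\ell}$ and of a subset of $B_1\setminus X$ of measure $|X\setminus B_{R_\ell}|$. Then
\[
 |Y|=|B_1|,\qquad |X\Delta Y|=2|X\setminus B_{R_\ell}| .
\]
The earlier blocks keep $Y$ inside $B_{R_\ell}$, and the later steps do not increase its distance to $B_1$. By independence and nonexpansiveness,
\[
 \E\,|X^{S_1\dots S_n}\Delta B_1|\le2^{-c\ell/d}|B_1|+2|X\setminus B_{R_\ell}| .
\]
The theorem follows, with $c/4$ in place of $c$.
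\end{proof}

\subsection{Counterexamples of finite measure}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Under the assumption of (i), Markov's inequality gives $|X\setminus R_nX^\star|=O(d^{-c\delta n/d})$. The expectation in Theorem~\ref{thm:Markov} thus decays exponentially, and the Borel--Cantelli lemma gives (i).

For (ii) and (iii), consider numbers $0<\mu_m\le2^{-m}$ and integers $N_m\ge1$, for $m\geq1$. Let $Z_m$ be the set of Theorem~\ref{thm:lower} with $N=N_m$ and $\eps=\mu_m/2$. Put
\[
 X=\bigcup_{m\ge1}\mu_m^{1/d}Z_m .
\]
This set is open and star-shaped, and $X^\star\subseteq B_1$. For any directions, $Z=Z_m^{u_1\dots u_{N_m}}$ is star-shaped, so
\[
 |(\mu_m^{1/d}Z)\cap B_1|\le|Z\cap B_1|\le\tfrac12\mu_m|B_1| .
\]
Hence at least half of the measure of $\mu_m^{1/d}Z\subseteq X^{u_1\dots u_{N_m}}$ lies outside $B_1$. Since the distance to $X^\star$ is nonincreasing,
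\begin{equation}\label{eq:slow}
 |X^{u_1\dots u_n}\Delta X^\star|\ge\tfrac12\mu_m|B_1|\qquad\text{whenever }n\le N_m .
\end{equation}

For (iii), take $\mu_m=2^{-m}$, and choose $N_m$ increasing with $\eps_n\le2^{-m-2}|B_1|$ for all $n>N_m$. For $N_m<n\le N_{m+1}$, apply \eqref{eq:slow} with $m+1$ in place of $m$.

For (ii), take $\mu_m=2^{-N_m/m}$. Then $Z_m\subseteq B_{r_m}$ with $\log\log r_m=C_dN_m$, where $C_d$ depends only on $d$. The assumption on $\psi$ gives $\psi(r_m)=2^{o(N_m)}$ as $N_m\to\infty$. We can therefore choose $N_m$ so large that $\mu_m\psi(r_m)\le2^{-m}$. Then $\int_X\psi(|y|)\,dy\le|B_1|$. On the other hand, \eqref{eq:slow} at $n=N_m$ shows that
\[
 \limsup_{n\to\infty}|X^{u_1\dots u_n}\Delta X^\star|^{1/n}=1
\]
for every sequence of directions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{Sorting in $c\log n$ parallel steps}, Combinatorica \textbf{3} (1983), 1--19.

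\bibitem{BBGV} G. Bianchi, A. Burchard, P. Gronchi and A. Vol\v ci\v c, \emph{Convergence in shape of Steiner symmetrizations}, Indiana Univ. Math. J. \textbf{61} (2012), 1695--1710.

\bibitem{BG} G. Bianchi and P. Gronchi, \emph{Steiner symmetrals and their distance from a ball}, Israel J. Math. \textbf{135} (2003), 181--192.

\bibitem{BF} A. Burchard and M. Fortier, \emph{Random polarizations}, Adv. Math. \textbf{234} (2013), 550--573.

\bibitem{CD} D. Coupier and Yu. Davydov, \emph{Random symmetrizations of convex bodies}, Adv. in Appl. Probab. \textbf{46} (2014), 603--621.

\bibitem{DVS} J. Dekeyser and J. Van Schaftingen, \emph{Approximation of symmetrizations by Markov processes}, Indiana Univ. Math. J. \textbf{66} (2017).

\bibitem{Klartag} B. Klartag, \emph{Rate of convergence of geometric symmetrizations}, Geom. Funct. Anal. \textbf{14} (2004), 1322--1338.

\bibitem{KM} B. Klartag and V. Milman, \emph{Isomorphic Steiner symmetrization}, Invent. Math. \textbf{153} (2003), 463--485.

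\bibitem{Leighton} T. Leighton, \emph{Tight bounds on the complexity of parallel sorting}, IEEE Trans. Comput. \textbf{34} (1985), 344--354.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Mani} P. Mani-Levitska, \emph{Random Steiner symmetrizations}, Studia Sci. Math. Hungar. \textbf{21} (1986), 373--378.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and integral geometry}, Springer, 2008.

\bibitem{Ulivelli} J. Ulivelli, \emph{Iterated Steiner symmetrization of convex bodies always converges in shape}, arXiv:2611.21167 (2026).

\bibitem{VS} J. Van Schaftingen, \emph{Approximation of symmetrizations and symmetry of critical points}, Topol. Methods Nonlinear Anal. \textbf{28} (2006), 61--85.

\bibitem{Volcic} A. Vol\v ci\v c, \emph{Random Steiner symmetrizations of sets and functions}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 555--569.

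\end{thebibliography}

\end{document}
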